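\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\rHH}{\overline{\operatorname{HH}}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{thm}[defi]{Theorem}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title[Gradings of periodic algebras]{Gradings of periodic algebras and the periodicity conjecture for symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

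\begin{abstract}
Let $\La$ be an algebra in characteristic zero whose simple modules are periodic, graded by an arbitrary group. The period of $\La$ determines a central element $m$ of the group. We show that $m$ controls every degree occurring in the Hochschild homology of $\La$. For symmetric $\La$, a positive power of the degree of the socle equals a positive power of $m$. It follows that a cocycle twist of a symmetric periodic algebra is periodic if and only if its Nakayama automorphism has finite order. We also show that Enomoto's counterexample to the periodicity conjecture is such a twist, by the Heisenberg group. Thus the construction behind that example never gives a symmetric counterexample, whatever the group and the initial symmetric periodic algebra. There are no restrictions on the period or on the representation type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

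We work over an algebraically closed field $K$ of characteristic zero. Apart from the differential graded algebras of Sections \ref{sec:3} and \ref{sec:4}, algebras are finite-dimensional, basic, indecomposable and not simple. We write $\La=KQ/I$, where $Q$ is the Gabriel quiver of $\La$, and $D=\operatorname{Hom}_K(-,K)$. The $d$-th syzygy of $\La$ as a bimodule is denoted by $\Omega^d(\La)$.

The algebra $\La$ is \emph{periodic} if $\Omega^d(\La)\cong\La$ for some $d\geqslant1$. By Green, Snashall and Solberg \cite[Theorem 1.4]{GSS}, all simple $\La$-modules are periodic if and only if $\Omega^d(\La)$ is isomorphic, for some $d$, to $\La$ twisted by an automorphism. In this case $\La$ is selfinjective. The \emph{periodicity conjecture} of Erdmann and Skowro\'nski \cite{ES15} asserts that these two conditions on $\La$ are equivalent.

The symmetric case is the one which arises in the classification of tame periodic algebras. The algebras of generalized quaternion type \cite{ES19} are defined by the periods of their simple modules. Skowyrski \cite{Sk} studies their Gabriel quivers through the matrix equation given by these periods and through Galois coverings. To pass from information on simple modules to the algebra itself, one needs the periodicity conjecture for symmetric algebras. It is known for blocks of group algebras \cite{ES15}. For trivial extensions it becomes a question on fractionally Calabi--Yau algebras \cite{CDIM}.

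Enomoto \cite{En} recently disproved the general conjecture. He changed two coefficients in the relations of a weighted surface algebra \cite{ES18}, and obtained an algebra whose simple modules have period four but which is not periodic (see also \cite{BHS}). His algebra is not symmetric, and to our knowledge the symmetric case remains open.

We will see that Enomoto's example is an instance of a general construction. If $\La$ is graded by a group $G$, then any $2$-cocycle $\alpha$ of $G$ defines a twisted algebra $\La^\alpha$. The period of $\La$ has a degree $m\in G$, and the socle has a degree $\ell\in G$. Twisting changes the periodicity automorphism by a character of $G$ depending on $m$, and the Nakayama automorphism by a character depending on $\ell$. If $m$ and $\ell$ could be independent, one could hope to make the first character of infinite order and the second trivial. This would give a symmetric counterexample. Our main result says that they are never independent.

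The graded period $(d,m)$ and the reduced Hochschild homology $\rHH_*(\La)$ are defined in Section \ref{sec:2}. The element $m$ is central in $G$.

\begin{mthm}
Let $\La$ be an algebra graded by a group $G$, all of whose simple modules are periodic, and let $(d,m)$ be a graded period of $\La$.
\begin{enumerate}
\item[(a)] If $g\in G$ occurs in $\rHH_*(\La)$, then there are integers $0<a<a'$ and $b>0$ such that $g^{a'}$ is conjugate to $g^am^b$. If, moreover, some positive power of $g$ is central, then a positive power of $g$ equals a positive power of $m$.
\item[(b)] If $\La$ is symmetric and $\ell$ is the degree of the socle of an indecomposable projective $e_i\La$, then $\ell^a=m^b$ for some integers $a,b>0$.
\item[(c)] If $\La$ is symmetric and periodic, then for every $2$-cocycle $\alpha\colon G\times G\to K^\times$ there are integers $r,s>0$ and a bimodule isomorphism
$$\Omega^r(\La^\alpha)\otimes_{\La^\alpha}(D\La^\alpha)^{\otimes s}\cong\La^\alpha .$$
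Hence $\La^\alpha$ is periodic if and only if its Nakayama automorphism has finite order modulo inner automorphisms. In particular, $\La^\alpha$ is periodic whenever it is symmetric.
\end{enumerate}
\end{mthm}

One may take for $G$ the fundamental group of any presentation of $\La$. Part (a) then restricts the Galois coverings of $\La$, since for example the degree of every loop of $Q$ occurs in $\rHH_0(\La)$. It also restricts the automorphisms: if $\La$ is symmetric with periodic simple modules, then the identity component of $\Aut(\La)$ is solvable (Corollary \ref{cor:aut}).

For a grading by $\bZ$ with all arrows of positive degree, (a) and (b) are obvious. The theorem is about the other gradings. In Enomoto's example, $m$ and $\ell$ are commutators of infinite order in $G$, so no homomorphism from $G$ to an abelian group detects them.

We do not prove the periodicity conjecture for all symmetric algebras. Part (c) proves it for the cocycle twists of symmetric periodic algebras, and our method requires characteristic zero.

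The proof replaces $\La$ by a finitely generated differential graded algebra, reduces modulo a large prime $p$, and shows that the degrees in Hochschild homology are closed under $p$-th powers. The use of a noncommutative Frobenius map after reduction modulo $p$ is due to Kaledin \cite{Ka}. We use its topological form, following Mathew \cite{Ma}; see also \cite{LT} for its interpretation as Smith theory. The comparison of a conjugacy class with its $p$-th power is familiar from the Bass trace conjecture \cite{BH}. Differential graded algebras attached to algebras with periodic simple modules were constructed by Jasso and Muro \cite{JM}; we build a graded and finitely generated model directly. Periodicity under gradings and coverings was studied earlier by Dugas \cite{Du}.

Section \ref{sec:2} introduces graded periods and twists, and identifies Enomoto's algebra as a twist. The model is constructed in Section \ref{sec:3}. Section \ref{sec:4} contains the theorem on $p$-th powers, which does not use periodicity. The Main Theorem and its consequences are proved in Section \ref{sec:5}.

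\section{Preliminaries and motivation}\label{sec:2}

Paths are composed from left to right. We denote by $S$ the span of the vertex idempotents $e_1,\dots,e_n$, and by $J$ the radical of $\La=KQ/I$.

A \emph{grading} of $\La$ by a group $G$ is a map $\deg\colon Q_1\to G$ for which $I$ is spanned by homogeneous elements. We always assume that the arrows of some spanning tree have degree $1$, and that the degrees of the arrows generate $G$. This can be arranged by choosing suitable $c_i\in G$, replacing the degree $g$ of each arrow $i\to j$ by $c_igc_j^{-1}$, and shrinking $G$. Degrees of oriented cycles change only by conjugation.

A graded bimodule is a finite-dimensional bimodule $M=\bigoplus_gM_g$ with $\La_gM_h\La_k\subseteq M_{ghk}$. Since $J$ is graded and $\La/J$ lies in degree $1$, graded bimodules have graded projective covers. Thus every $\Omega^d(\La)$ is graded. So is $D\La$, by $(D\La)_g=D(\La_{g^{-1}})$.

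\begin{lemma}\label{lem:inv}
Let $M$ be a graded bimodule which, without the grading, is isomorphic to $\La$ twisted by an automorphism fixing all $e_i$. Let $z_i$ be the degree of the one-dimensional space $e_i(M/MJ)e_i$. Then there are $k\geqslant1$ and a central element $z\in G$ such that $z_i^k=z$ for all $i$, and $M^{\otimes k}$ is free, on either side, on an element $\omega$ of degree $z$ commuting with $S$.

If $M\cong\La$ without the grading, then $\omega$ can be chosen to commute with $\La$.
\end{lemma}

\begin{proof}
Choose $\omega_i\in e_iMe_i$ of degree $z_i$ outside $MJ=JM$. Their sum $\omega$ generates $M$ on either side, and is therefore a basis. So $x\omega=\omega\theta(x)$ for an automorphism $\theta$ fixing the $e_i$. It maps $e_i\La_ge_j$ onto $e_i\La_{z_i^{-1}gz_j}e_j$. Hence $g\mapsto z_i^{-1}gz_j$ permutes the finite set of degrees of $e_i\La e_j$.

Choose $k$ such that the $k$-th powers of all these permutations are trivial. Then $z_i^kg=gz_j^k$ for every arrow $i\to j$ of degree $g$. The arrows of the spanning tree show that $z=z_i^k$ does not depend on $i$. The other arrows show that $z$ is central. We now replace $M,\omega,\theta$ by $M^{\otimes k},\omega^{\otimes k},\theta^k$, so that $\theta$ preserves degrees.

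If $M\cong\La$, there is a unit $y$ with $\theta(x)y=yx$ for all $x$. Take $x$ homogeneous and compare the components in the degree of $x$. This gives $\theta(x)y_1=y_1x$, where $y_1$ is the component of $y$ in degree $1$. As $y_1\equiv y$ modulo $J$, it is a unit, and $\omega y_1$ is the required generator.
\end{proof}

Suppose that all simple modules are periodic. By \cite{GSS}, the lemma applies to $\Omega^d(\La)$ for a suitable $d$. Tensoring with an invertible bimodule preserves minimal resolutions, so $\Omega^{kd}(\La)\cong\Omega^d(\La)^{\otimes k}$. Therefore a graded period, in the following sense, exists.

\begin{defi}
A \emph{graded period} of $\La$ is a pair $(d,m)$, with $d\geqslant4$ and $m$ central in $G$, such that $\Omega^d(\La)$ is free, on either side, on an element of degree $m$ commuting with $S$.
\end{defi}

If $(d,m)$ is a graded period, then so is $(kd,m^k)$ for every $k\geqslant 1$.

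Hochschild homology is computed by the complex with terms $\La\otimes_{S^e}J^{\otimes_Si}$. Omitting the summand $S$ for $i=0$ gives the \emph{reduced} homology $\rHH_*(\La)$. The complex is a direct sum over the conjugacy classes of $G$, where a tensor $x_0\otimes\dots\otimes x_i$ of homogeneous elements belongs to the class of $\deg x_0\cdots\deg x_i$. We say that $g$ \emph{occurs} in $\rHH_i(\La)$ if the summand indexed by its class is non-zero. We use the same terminology for differential graded algebras.

Let $\alpha$ be a normalized $2$-cocycle of $G$ with values in $K^\times$. The twisted group algebra $K^\alpha G$ has a basis $(t_g)$ with $t_gt_h=\alpha(g,h)t_{gh}$. For a graded space $M$ put
$$M^\alpha=\bigoplus_gM_g\otimes t_g\subseteq M\otimes K^\alpha G .$$
Then $\La^\alpha$ is an algebra with radical $J^\alpha$, called a \emph{cocycle twist} of $\La$. The assignment $M\mapsto M^\alpha$ is an exact functor from graded $\La$-bimodules to graded $\La^\alpha$-bimodules. It preserves tensor products and projective covers. It commutes with $D$, because the coefficient of $t_1$ is a symmetric form on $K^\alpha G$. In particular,
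\begin{equation}\label{eq:twist}
\Omega^d(\La)^\alpha\cong\Omega^d(\La^\alpha),\qquad (D\La)^\alpha\cong D(\La^\alpha).
\end{equation}

We now recall Enomoto's algebra $\La(q)$, where $q\in K^\times$. Its quiver has vertices $i\in\bZ/3$ and arrows $a_i,b_i\colon i\to i+1$. With $\varepsilon_1=q$ and $\varepsilon_2=\varepsilon_3=1$, the relations are
\begin{equation}\label{eq:En}
a_ia_{i+1}=\varepsilon_i^{-1}b_ia_{i+1}b_{i+2}a_ib_{i+1},\qquad
b_ib_{i+1}=\varepsilon_ia_ib_{i+1}a_{i+2}b_ia_{i+1},
\end{equation}
together with $a_ia_{i+1}b_{i+2}=b_ib_{i+1}a_{i+2}=0$. By \cite{En}, $\La(q)$ has dimension $36$ for every $q$, and it is not periodic if $q$ has infinite order. The algebra $\La(1)$ is a weighted surface algebra, so it is symmetric and periodic \cite{ES18}.

\begin{prop}\label{prop:En}
The algebra $\La(q)$ is a cocycle twist of $\La(1)$ for a grading by the integral Heisenberg group.
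\end{prop}

\begin{proof}
Let $\widetilde G=(K^\times\times\langle z\rangle\times\langle w\rangle)\rtimes\langle x\rangle$, where $x,z,w$ have infinite order, $K^\times$ is central, and
$$xzx^{-1}=qz,\qquad xwx^{-1}=zw .$$
With $y=wx^{-1}$ we have $xy=zyx=yxz$ and $zy=qyz$. The quotient $G=\widetilde G/K^\times$ is the Heisenberg group. Assign to the arrows the elements
$$a_1,a_2\mapsto1,\quad a_3\mapsto z,\quad b_1\mapsto x,\quad b_2\mapsto y,\quad b_3\mapsto qx^{-1}y^{-1}.$$
After substitution, the relations \eqref{eq:En} for $i=1,2,3$ read
\begin{align*}
1&=1,& xy&=qyzx,\\
z&=qyzy^{-1},& yx^{-1}y^{-1}&=x^{-1}z,\\
z&=qx^{-1}zx,& x^{-1}y^{-1}x&=zy^{-1},
\end{align*}
and all of them hold in $\widetilde G$. So the images in $G$ define a grading of $\La(1)$. Let $\alpha$ be a cocycle of the central extension $\widetilde G$, and regard $\widetilde G$ as a subgroup of the units of $K^\alpha G$. The arrows tensored with the assigned elements generate $\La(1)^\alpha$ and satisfy the relations of $\La(q)$. Both algebras have dimension $36$, so they are isomorphic.
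\end{proof}

In this example the socle element $a_1a_2a_3$ has degree $z$, the commutator of $x$ and $y$.

\section{A finitely generated model}\label{sec:3}

From now on, \emph{degree} refers to $G$, and \emph{dimension} refers to the homological grading.

Let $k$ be a commutative ring and $S=k^n$. A \emph{cell algebra of length $d$} over $k$ is the path algebra $\Ga=T_SV$ of a finite quiver, whose arrows have a degree in $G$ and a dimension in $\{0,\dots,d-1\}$, together with an $S$-linear differential $\partial$. We require that $\partial$ lowers dimension by one, preserves degrees, and maps $V$ into the ideal $\fm$ generated by the arrows.

Write $\La=H_0(\Ga)$ and $\cI=\ker(\Ga\to\La)$. Then $H_0(\cI)=0$, and $H_i(\cI)=H_i(\Ga)$ for $i>0$. The standard exact sequence
$$0\to\Ga\otimes_SV\otimes_S\Ga\to\Ga\otimes_S\Ga\to\Ga\to0$$
gives two complexes,
$$P(\Ga)=\La\otimes_S(S\oplus V[1])\otimes_S\La,\qquad C(\Ga)=(S\oplus V[1])\otimes_{S^e}\Ga .$$
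Over a field they compute $\La\Lotimes_\Ga\La$ and $\HH_*(\Ga)$, respectively.

\begin{lemma}\label{lem:P}
Let $\Ga$ be a cell algebra of length $d$ over a field.
\begin{enumerate}
\item[(1)] Let $r\geqslant1$. Then $H_i(\Ga)=0$ for $0<i<r$ if and only if $H_i(P(\Ga))=0$ for $0<i\leqslant r$. In this case $H_r(\Ga)\cong H_{r+1}(P(\Ga))$ as graded bimodules.
\item[(2)] Suppose that $d\geqslant4$, that $P(\Ga)$ has homology only in dimensions $0$ and $d-1$, and that $H_{d-1}(P(\Ga))$ is a free right $\La$-module on an element of degree $m$ commuting with $S$. Then
$$H_*(\Ga)=\bigoplus_{j\geqslant0}u^j\La$$
for a class $u$ of dimension $d-2$ and degree $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triangle $\cI\Lotimes_\Ga\La\to\La\to\La\Lotimes_\Ga\La$ gives $H_{i+1}(P(\Ga))\cong H_i(\cI\Lotimes_\Ga\La)$ for $i\geqslant0$. For a right $\Ga$-module $M$ with homology bounded below, the lowest homology of $M\Lotimes_\Ga\La$ equals that of $M$. Applied to $\cI$, this proves (1).

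In (2), represent the given generator by a cycle $u\in\cI$ of dimension $d-2$. Left multiplication by $u$ is a map $\Ga[d-2]\to\cI$ of right $\Ga$-modules. It becomes a quasi-isomorphism after applying $-\Lotimes_\Ga\La$. The same observation, applied to its cone, shows that it is a quasi-isomorphism. The claim follows by induction on the dimension.
\end{proof}

\begin{prop}\label{prop:model}
Let $\La$ be a graded $K$-algebra with graded period $(d,m)$. There is a cell algebra $\Ga$ of length $d$ over $K$ with $H_0(\Ga)=\La$ which satisfies the hypotheses of Lemma \ref{lem:P}(2).
\end{prop}

\begin{proof}
Let $V_0$ be spanned by the arrows of $Q$. Let $V_1$ be spanned by generators whose boundaries form a finite set of homogeneous relations generating $I$.

Suppose that $V_0,\dots,V_r$ have been chosen so that the resulting algebra $\Ga_r$ has no homology in dimensions $0<i<r$. By Lemma \ref{lem:P}(1), $P(\Ga_r)$ consists of the terms $0,\dots,r+1$ of a graded projective bimodule resolution of $\La$. Moreover,
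$$H_r(\Ga_r)\cong H_{r+1}(P(\Ga_r))\cong\Omega^{r+2}(\La)\oplus P',$$
where $P'$ is a graded projective bimodule. This space is finite-dimensional. For $r<d-2$, we kill it by adjoining finitely many homogeneous generators of dimension $r+1$.

For $r=d-2$, we adjoin only generators of dimension $d-1$ whose boundaries represent a basis of the top of $P'$. This adds one term to $P(\Ga_r)$, and the new differential maps it isomorphically onto $P'$. The resulting complex has homology $\La$ in dimension $0$, homology $\Omega^d(\La)$ in dimension $d-1$, and no other homology.
\end{proof}

\begin{prop}\label{prop:spread}
Let $\La$ have graded period $(d,m)$, and let $J^L=0$. There is a finite set $\Phi\subseteq G$ with the following property. For infinitely many primes $p$ there is a cell algebra $\Ga$ of length $d$ over $\bZ_p$ whose reduction $\Ga_{\bF_p}$ satisfies:
\begin{enumerate}
\item[(1)] $\fm^L$ maps to zero in $H_0(\Ga_{\bF_p})$;
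\item[(2)] if $i<d-2$ and $g$ occurs in $\rHH_i(\La)$, then $g$ occurs in $\rHH_i(\Ga_{\bF_p})$;
\item[(3)] if $h$ occurs in $\rHH_i(\Ga_{\bF_p})$, then $h$ is conjugate to $fm^j$ for some $f\in\Phi$ and some integer $j\geqslant(i-d)/(d-2)$.
\end{enumerate}
\end{prop}

\begin{proof}
The algebra of Proposition \ref{prop:model} comes from a cell algebra $\Ga_A$ over a finitely generated subring $A\subseteq K$. Enlarge $A$ so that the paths of length $L$ vanish in $\La_A=H_0(\Ga_A)$. Then $\La_A$ is a finitely generated $A$-module. After inverting one element of $A$, we may assume that the homogeneous components of the $e_i\La_Ae_j$ and of the homology of $P(\Ga_A)$ are free over $A$. We may also assume that $H_{d-1}(P(\Ga_A))$ is free over $\La_A$ on an element of degree $m$ commuting with $S$. These properties are preserved by base change.

By Cassels \cite{Ca}, a finitely generated field of characteristic zero embeds into $\mathbb{Q}_p$ for infinitely many $p$, in such a way that a prescribed finite set of non-zero elements maps to units. So $A$ embeds into $\bZ_p$ for infinitely many $p$. For such $p$, let $\Ga=\Ga_A\otimes_A\bZ_p$. Then (1) holds, and $\Ga_{\bF_p}$ satisfies the hypotheses of Lemma \ref{lem:P}(2).

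The terms of the Hochschild complex of $\La_A$ are finitely generated free $A$-modules. By semicontinuity, a class occurring in $\rHH_i(\La)$ also occurs in $\rHH_i(\La_A\otimes_A\bF_p)$. Since $\Ga_{\bF_p}$ has no homology in dimensions $0<i<d-2$, this gives (2).

Finally, filter $C(\Ga_{\bF_p})$ by the dimension of its first tensor factor. The first page of the spectral sequence is
$$(S\oplus V[1])\otimes_{S^e}H_*(\Ga_{\bF_p}).$$
The first factor lies in dimensions at most $d$, and the second is described in Lemma \ref{lem:P}(2). So (3) holds if $\Phi$ is the set of products of a degree of $S\oplus V$ and a degree of $\La$.
\end{proof}

\section{Powers of degrees in Hochschild homology}\label{sec:4}

\begin{thm}\label{thm:power}
For all positive integers $d,L,c$ there is a number $p_0=p_0(d,L,c)$ with the following property. Let $p\geqslant p_0$ be a prime, and let $\Ga$ be a cell algebra of length $d$ over $\bZ_p$ such that $\fm^L$ maps to zero in $H_0(\Ga_{\bF_p})$. If $g$ occurs in $\rHH_*(\Ga_{\bF_p})$, then $g^p$ occurs in $\rHH_i(\Ga_{\bF_p})$ for some $i>c$.
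\end{thm}

We give an arrow of dimension $i$ the \emph{weight} $d-i$. Let $F^N\Ga$ be the span of the paths of weight at least $N$. Every path in $\partial v$ is non-trivial and consists of arrows of smaller dimension than $v$. Hence $\partial$ strictly increases weights, and $\gr\Ga$ has zero differential.

The Hochschild complex is filtered by total weight, and $F^1$ computes reduced homology. The standard resolution is strictly exact for this filtration. So $C(\Ga)$, with its weight filtration, computes the filtered Hochschild homology.

\begin{lemma}\label{lem:nil}
Let $\Ga$ be a cell algebra of length $d$ over a field, such that $\fm^L\subseteq\cI$. For all $N$ and $c$ there is $N'\geqslant N$, depending only on $N,c,d,L$, such that
$$H_i(F^{N'}C(\Ga))\to H_i(F^NC(\Ga))$$
is zero for $i\leqslant c$.
\end{lemma}

\begin{proof}
We first prove this for $\Ga$ in place of $C(\Ga)$. For $N\geqslant 0$ we have
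$$F^{d(N+L(c+1))}\Ga\subseteq\fm^{N+L(c+1)}\subseteq\fm^N\cI^{c+1}\subseteq F^N\Ga .$$
Path algebras are hereditary, so $\cI$ is projective as a left module when the differential is ignored. Since $\Ga$ and $\cI$ lie in non-negative dimensions, $\cI$ is homotopically flat. Therefore
$$\fm^N\cI^{c+1}\simeq\fm^N\Lotimes_\Ga\cI\Lotimes_\Ga\dots\Lotimes_\Ga\cI .$$
Each of the $c+1$ factors $\cI$ has homology only in positive dimensions. So $\fm^N\cI^{c+1}$ has no homology in dimensions at most $c$, as required.

Now filter $F^NC(\Ga)$ by the dimension of the first tensor factor. There are $d+1$ subquotients. Each is a direct sum of non-negative shifts of complexes $e_iF^{N-w}\Ga e_j$ with $0\leqslant w\leqslant d$. By the first part we can increase $N$ so that the inclusion is zero on the homology of all subquotients in dimensions at most $c$. A composite of $d+1$ such inclusions is zero on the homology of the whole complex in this range.
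\end{proof}

We recall the facts from homotopy theory that we need. For a spectrum $Y$ with an action of the cyclic group $C_p$, let $Y^{tC_p}$ be the Tate construction. Let $\bS_p$ be the $p$-complete sphere spectrum, and write $\bF_p$ and $\bZ_p$ also for the Eilenberg--Mac\,Lane spectra.

\begin{enumerate}
\item[(T1)] We have $\pi_0\bS_p=\bZ_p$ and $\pi_i\bS_p=0$ for $0<i<2p-3$ (Serre).

\item[(T2)] Let $R$ be a filtered associative ring spectrum, or a spectral category. Then $\THH(R)$ is a filtered spectrum with a circle action, and there are compatible Frobenius maps
$$\varphi\colon F^N\THH(R)\to(F^{pN}\THH(R))^{tC_p}.$$
They induce the Frobenius of $\THH(\gr R)$ on the graded pieces. See \cite[Section III.2]{NS} and \cite[Appendix A]{AMMN}.

\item[(T3)] If $R$ is the suspension spectrum of a pointed topological monoid or category $\Pi$, then $\THH(R)$ is the suspension spectrum of the cyclic bar construction $B(\Pi)$. The Frobenius is induced by the homeomorphism $B(\Pi)\cong B(\Pi)^{C_p}$ given by $p$-fold repetition, followed by the inclusion of the fixed points. See \cite[Section IV.3]{NS} and \cite{Sp}.

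\item[(T4)] For a finite pointed $C_p$-CW complex $B$, the inclusion of fixed points induces an equivalence
$$\Sigma^\infty B^{C_p}\otimes\bF_p^{tC_p}\simeq(\bF_p\otimes\Sigma^\infty B)^{tC_p}.$$
This is the localization theorem of Smith theory: the Tate construction vanishes on free cells.
\end{enumerate}

If $R$ in (T2) is also graded by $G$, then the cyclic bar construction, and hence $\THH(R)$, splits into summands $\THH(R)(\gamma)$ indexed by conjugacy classes. The Frobenius is the realization of the Tate diagonals of the terms of this construction. The Tate diagonal is natural, so it takes a summand $R_{g_0}\otimes\dots\otimes R_{g_k}$ to the Tate construction of its $p$-th tensor power. Thus $\varphi$ takes the class of $g$ to the class of $g^p$.

\begin{proof}[Proof of Theorem \ref{thm:power}]
Starting with $N_0=1$, apply Lemma \ref{lem:nil} repeatedly to obtain $N_0\leqslant N_1\leqslant\dots\leqslant N_{c+1}$. Choose $p_0\geqslant N_{c+1}$ with $2p_0-3>d$.

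\smallskip
\emph{Step 1: lifting to the sphere.}
We construct a filtered, $G$-graded $\bS_p$-linear category $R$ on the vertices of $\Ga$ with $R\otimes_{\bS_p}\bZ_p\simeq\Ga$. We attach one cell for each arrow, in order of increasing dimension.

Suppose that $R'$ lifts the subalgebra $\Ga'$ generated by the arrows of dimension less than $i$. Let $v$ be an arrow of dimension $i$ and weight $w$. Its boundary defines a homogeneous class in $H_{i-1}(F^{w+1}\Ga')$. The spectra $F^{w+1}R'$ are connective, and $i-1<2p-3$. By (T1), this class lifts to $\pi_{i-1}F^{w+1}R'$. We attach a cell of weight $w$ along the lift. Base change commutes with attaching cells, so the induction continues.

Every attaching map strictly raises the weight. Hence $\gr R=\bS_p\otimes\Sigma^\infty\Pi$, where $\Pi$ is the free pointed category generated by one sphere for each arrow. Moreover, $\bF_p\otimes\THH(R)$ is the filtered Hochschild complex of $\Ga_{\bF_p}$.

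\smallskip
\emph{Step 2: the graded pieces.}
Let $\delta$ be the conjugacy class of $g^p$, and put
$$Y=\THH(R)(\delta),\qquad X=\bigoplus_{\gamma^p=\delta}\THH(R)(\gamma).$$
For a spectrum $Z$ with a $C_p$-action write $T(Z)=(\bF_p\otimes Z)^{tC_p}$. This is a module over $\bF_p^{tC_p}$. So the Frobenius extends to compatible maps
$$\widetilde\varphi\colon F^NX\otimes\bF_p^{tC_p}\to T(F^{pN}Y).$$

For $N\geqslant1$, let $B(N,\gamma)$ be the part of $B(\Pi)$ of weight $N$ and class $\gamma$. It is a finite complex with a circle action. Its suspension spectrum agrees with $\gr^N\THH(R)(\gamma)$ after tensoring with $\bF_p$. The fixed points of $C_p$ are the $p$-fold repetitions. Therefore
$$B(pN,\delta)^{C_p}\cong\bigvee_{\gamma^p=\delta}B(N,\gamma),$$
and $B(N,\delta)^{C_p}$ is the base point if $p\nmid N$.

By (T3) and (T4), we get $T(\gr^NY)=0$ for $p\nmid N$, and $\widetilde\varphi$ induces equivalences $\gr^NX\otimes\bF_p^{tC_p}\simeq T(\gr^{pN}Y)$. Induction on the length of the filtration gives
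\begin{gather}
(F^1X/F^NX)\otimes\bF_p^{tC_p}\simeq T(F^pY/F^{pN}Y)\quad\text{for all }N\geqslant 1,\label{eq:smith}\\
T(F^pY)\simeq T(F^1Y),\label{eq:low}
\end{gather}
where \eqref{eq:low} is induced by the inclusion.

\smallskip
\emph{Step 3: $T(F^pY)$ is non-zero.}
Since $g$ occurs in reduced Hochschild homology, there is a non-zero class $\xi\in\pi_i(F^1X\otimes\bF_p)$ for some $i$. By Lemma \ref{lem:nil}, its image in $\pi_i((F^1X/F^NX)\otimes\bF_p)$ is non-zero for large $N$. It stays non-zero after extending scalars along the split injection $\bF_p\to\bF_p^{tC_p}$. By \eqref{eq:smith}, $\widetilde\varphi(\xi)$ has non-zero image in the homotopy of $T(F^pY/F^{pN}Y)$. Hence $T(F^pY)\neq0$.

\smallskip
\emph{Step 4: conclusion.}
Suppose that $\bF_p\otimes F^1Y$ has no homology in dimensions greater than $c$. Consider the maps
$$\bF_p\otimes F^{N_{c+1}}Y\to\dots\to\bF_p\otimes F^{N_1}Y\to\bF_p\otimes F^1Y$$
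in the derived category of $\bF_p[C_p]$-modules. All these objects have homology in non-negative dimensions, and each of the $c+1$ maps is zero on homology in dimensions at most $c$.

A map which is zero on $H_k$, from an object with homology in dimensions at least $k$, lifts to $\tau_{\geqslant k+1}$ of its target whenever the target also has homology in dimensions at least $k$. Applying this for $k=0,\dots,c$, we find that the composite lifts to $\tau_{\geqslant c+1}(\bF_p\otimes F^1Y)=0$.

As $p\geqslant N_{c+1}$, the map $T(F^pY)\to T(F^1Y)$ is therefore zero. This contradicts \eqref{eq:low} and Step 3.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:5}

\begin{proof}[Proof of part (a)]
Let $g$ occur in $\rHH_i(\La)$. Replacing $(d,m)$ by $(kd,m^k)$, we may assume that $i<d-2$. Let $L$ and $\Phi$ be as in Proposition \ref{prop:spread}.

Given $c$, choose one of the primes of that proposition with $p\geqslant p_0(d,L,c)$, and let $\Ga$ be the corresponding cell algebra. Then $g$ occurs in $\rHH_i(\Ga_{\bF_p})$. By Theorem \ref{thm:power}, $g^p$ occurs in a dimension greater than $c$. So $g^p$ is conjugate to $fm^j$ with $f\in\Phi$ and $j\geqslant(c-d)/(d-2)$.

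Letting $c$ grow, we obtain a sequence of such triples $(p,j,f)$ in which both $p$ and $j$ strictly increase. As $\Phi$ is finite, two of them, $(p,j,f)$ and $(p',j',f)$, have the same last entry. Since $m$ is central, $g^{p'}$ is conjugate to $g^pm^{j'-j}$. This is the first assertion.

If $g^k$ is central, taking $k$-th powers turns this conjugacy into the equality $g^{k(p'-p)}=m^{k(j'-j)}$.
\end{proof}

\begin{proof}[Proof of part (b)]
The socle of $e_i\La$ is spanned by a homogeneous element $s_i\in e_iJe_i$, of degree $\ell$. A symmetrizing form does not vanish on $s_i$. So $s_i\notin[\La,\La]$, and $\ell$ occurs in $\rHH_0(\La)$.

The graded bimodule $D\La$ is isomorphic to $\La$ without the grading. Its top at the vertex $i$ is dual to $Ks_i$ and has degree $\ell^{-1}$. By Lemma \ref{lem:inv}, a positive power of $\ell$ is central. Now apply (a).
\end{proof}

\begin{proof}[Proof of part (c)]
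Both $D\La$ and a suitable syzygy of $\La$ are isomorphic to $\La$ without the grading. By Lemma \ref{lem:inv}, we may choose the graded period $(d,m)$ and an integer $k\geqslant1$ such that $\Omega^d(\La)$ and $(D\La)^{\otimes k}$ have free generators commuting with $\La$, of degrees $m$ and $\ell^{-k}$.

By (b), $\ell^a=m^b$ for some $a,b>0$. Put $r=dkb$ and $s=ka$. Then $\Omega^r(\La)\otimes_\La(D\La)^{\otimes s}$ has a free generator commuting with $\La$, of degree $m^{kb}\ell^{-ka}=1$. It is therefore isomorphic to $\La$ as a \emph{graded} bimodule. Twisting by $\alpha$ and using \eqref{eq:twist}, we obtain the required isomorphism.

The bimodules $\Omega^r(\La^\alpha)$ and $D\La^\alpha$ are invertible, being twists of invertible graded bimodules. In particular, $\Omega^{rt}(\La^\alpha)\cong\Omega^r(\La^\alpha)^{\otimes t}$ for all $t\geqslant1$. The isomorphism just proved shows that one of the two bimodules has finite order under the tensor product if and only if the other has. For the first this means that $\La^\alpha$ is periodic. For the second it means that a power of the Nakayama automorphism is inner.
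\end{proof}

We finish with consequences for loops and automorphisms.

\begin{cor}\label{cor:aut}
Let $\La$ be an algebra all of whose simple modules are periodic.
\begin{enumerate}
\item[(1)] For a grading by a free abelian group, every degree occurring in $\rHH_*(\La)$ is a positive rational multiple of $m$. For a grading by a non-abelian free group, only the identity occurs. In particular, these statements hold for the degrees of the loops of the Gabriel quiver.
\item[(2)] If $\La$ is local, then a maximal torus of $\Aut(\La)$ has dimension at most one.
\item[(3)] If $\La$ is symmetric, then the identity component of $\Aut(\La)$ is solvable.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The first statement is part (a) of the Main Theorem. In a non-abelian free group we have $m=1$, and two distinct positive powers of a non-trivial element are never conjugate. A loop does not lie in $[\La,\La]+J^2$, so its degree occurs in $\rHH_0(\La)$.

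(2) A torus acting faithfully on $\La$ defines a grading by its character group, for a presentation whose loops are eigenvectors. The degrees of the loops generate the character group, and by (1) they are all rational multiples of $m$.

(3) The inner automorphisms form a solvable normal subgroup, since $\La/J$ is commutative. Together with the identity component $H$ of the stabilizer of $e_1,\dots,e_n$, they generate the identity component of $\Aut(\La)$. So it suffices to show that $H$ is solvable.

Otherwise there is a homomorphism $\mathrm{SL}_2\to H$ with finite kernel. Its diagonal torus defines a $\bZ$-grading of $\La$. Normalizing this grading as in Section \ref{sec:2} changes neither $m$ nor the degrees in Hochschild homology. The Weyl group element reverses the grading and fixes the vertices, so $m=-m$, that is, $m=0$.

By (1), $\HH_*(\La)$ lies in degree $0$. A symmetrizing form factors through $\HH_0(\La)$, and is thus homogeneous of degree $0$. Consequently $\HH^1(\La)\cong D\HH_1(\La)$ lies in degree $0$ as well. The two root vectors of $\mathfrak{sl}_2$ act as derivations of non-zero degree, so they are inner. They generate a copy of $\mathfrak{sl}_2$, while the Lie algebra of inner derivations of $\La$ is solvable. This is a contradiction.
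\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow, T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem{BH} A. J. Berrick, L. Hesselholt, \emph{Topological Hochschild homology and the Bass trace conjecture}, J. Reine Angew. Math. 704 (2015).

\bibitem{BHS} G. Bobi\'nski, C. Hartung, J. Schr\"oer, \emph{$E$-symmetric algebras II}, arXiv:2611.13889.

\bibitem{Ca} J. W. S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976).

\bibitem{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, arXiv:2012.11927.

\bibitem{Du} A. Dugas, \emph{Periodic resolutions and self-injective algebras of finite type}, J. Pure Appl. Algebra 214 (2010).

\bibitem{En} H. Enomoto, \emph{A counterexample to the periodicity conjecture for finite-dimensional algebras}, arXiv:2609.09732.

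\bibitem{ES15} K. Erdmann, A. Skowro\'nski, \emph{The periodicity conjecture for blocks of group algebras}, Colloq. Math. 138 (2015).

\bibitem{ES18} K. Erdmann, A. Skowro\'nski, \emph{Weighted surface algebras}, J. Algebra 505 (2018).

\bibitem{ES19} K. Erdmann, A. Skowro\'nski, \emph{Algebras of generalized quaternion type}, Adv. Math. 349 (2019).

\bibitem{GSS} E. L. Green, N. Snashall, \O. Solberg, \emph{The Hochschild cohomology ring of a selfinjective algebra of finite representation type}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{JM} G. Jasso, F. Muro, \emph{The derived Auslander--Iyama correspondence}, with an appendix by B. Keller, arXiv:2208.14413.

\bibitem{Ka} D. Kaledin, \emph{Spectral sequences for cyclic homology}, in: Algebra, Geometry, and Physics in the 21st Century, Progr. Math. 324, Birkh\"auser, 2017.

\bibitem{LT} R. Lipshitz, D. Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double branched covers}, J. Eur. Math. Soc. 18 (2016).

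\bibitem{Ma} A. Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. 24 (2020).

\bibitem{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem{Sk} A. Skowyrski, \emph{Periodicity shadows I: A new approach to combinatorics of periodic algebras}, arXiv preprint, 2024.

\bibitem{Sp} M. Speirs, \emph{On the $K$-theory of truncated polynomial algebras, revisited}, Adv. Math. 366 (2020).

\end{thebibliography}

\end{document}
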